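\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\title[Positive vorticity on a cylinder]{Slow spreading of positive vorticity on an infinite cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Incompressible Euler flow, vorticity confinement, infinite cylinder.}
\subjclass{76B47, 35Q31.}

\begin{document}

\begin{abstract}
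We consider an ideal incompressible fluid on the cylinder $\bb R\times\bb T$, whose initial vorticity is bounded, non-negative and compactly supported. We prove that the diameter of the vorticity support grows at most like $t^\beta$, for an absolute constant $\beta<1/4$. The best previous bound was $(t\log t)^{1/3}$, and $1/4$ is the exponent of the classical bound in the plane. A comparison argument for a moment of the vorticity in the axial direction gives the rate $t^{1/4}$. The local conservation of energy, iterated over many scales, then lowers the exponent.
\end{abstract}

\maketitle

\section{Introduction and main result}
\label{sec:1}

This paper concerns the speed at which vorticity of one sign can spread in a two-dimensional ideal fluid. In the plane, Marchioro \cite{Mar94} proved that the diameter of the support is $O(t^{1/3})$. Iftimie, Sideris and Gamblin \cite{ISG99} and Serfati \cite{Ser98} lowered the exponent to $1/4$, up to logarithmic factors; see \cite{CFW26} for a recent refinement. These proofs rest on the conservation of the moment of inertia, which fails on an infinite cylinder. There, Choi and Denisov \cite{ChD19} obtained the bound $t^{1/3}\log^2t$, recently sharpened to $(t\log t)^{1/3}$ by Butt\`a and Cavallaro \cite{BuC26}. To our knowledge, it has remained open whether the exponent $1/3$ can be lowered, and in particular whether the planar rate holds on the cylinder. We show that an even slower rate holds.

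Let $S=\bb R\times\bb T$, with $\bb T=\bb R/2\pi\bb Z$, and denote its points by $x=(x_1,x_2)$. The Euler equations for the vorticity $\omega=\partial_1u_2-\partial_2u_1$ are
\begin{equation}
\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0\,,\qquad u=\nabla^\perp G*\omega\,,\qquad G(x)=\frac1{4\pi}\log(\cosh x_1-\cos x_2)\,,
\end{equation}
where $\nabla^\perp=(-\partial_2,\partial_1)$. For a bounded initial datum with compact support, the theory of Yudovich \cite{Yud63} provides a unique global solution, whose support is compact at each time. The bounds on $\omega$ are preserved, and so are the quantities
\begin{equation}
\label{cons}
\int\!\rmd x\,\omega\,,\qquad \int\!\rmd x\,x_1\,\omega\,,\qquad \int\!\rmd x\!\int\!\rmd y\,G(x-y)\,\omega(x,t)\,\omega(y,t)\,,
\end{equation}
see \cite{BeD17,ChD19}. Our result is the following.

\begin{theorem}
\label{thm:1}
There is an absolute constant $\beta<1/4$ with the following property. Let $\omega_0\in L^\infty(S)$ be non-negative and supported in $\{|x_1|\le D\}$. Then the solution to Eq.~\eqref{euler} with initial datum $\omega_0$ satisfies
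\[
\supp\omega(\cdot,t)\subset\{x\in S\colon |x_1|\le C(1+t)^\beta\}\qquad\forall\,t\ge0\,,
\]
where $C$ depends only on $D$ and $\|\omega_0\|_\infty$.
\end{theorem}

\begin{remark}
The bound $C(1+t)^{1/4}$ needs only the short argument of Section \ref{sec:3}. The passage below $1/4$ uses compactness, so the value of $\beta$ is not explicit. We do not determine the optimal exponent, and we give no example in which the support is unbounded.
\end{remark}

Our starting point is an idea used by Butt\`a, Cavallaro and Marchioro \cite{BCM22} for vortex rings. When the dangerous part of the velocity has a fixed direction, one should measure the vorticity by a moment in the transversal coordinate alone, which that part does not affect. For rings the dangerous part is the non-Lipschitz axial drift. On the cylinder it is the part of the velocity that does not decay, a shear directed along $x_2$. This feature of the kernel is also used in \cite{ChD19,BuC26}. We exploit it in two further ways.

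First, we regard the truncated moment $U(z,t)=\frac1{2\pi}\int\!\rmd x\,(x_1-z)_+\,\omega$ as a convex function of $z$. Where $U$ is touched from above by a smooth function, the vorticity near the section $x_1=z$ is dilute, and $U$ satisfies an inequality of the type $U_t\le CU_{zz}^2$. This is an integrated porous medium equation, and the boundedness of $U$ leads to the rate $t^{1/4}$. Comparison of integrated densities is classical for that equation, see \cite{Vaz07}. Here it replaces the iteration on the vorticity mass used in \cite{Mar94,BCM22,BuC26}.

Second, near any given section the shear can be removed by a Galilean change of frame, in which the energy flux is very small. A solution that spreads at the porous medium rate would release more energy from the shear than the fluid can store or carry away. We turn this into a gain of a factor $2$ in time whenever the length scale is multiplied by a fixed large number. The scheme of gaining a fixed factor at each scale by compactness is borrowed from regularity theory, as in \cite{AvL87}. Energy balances averaged over the sections of a cylinder were used for viscous flows in \cite{GaS14}.

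The paper is organized as follows. In Section \ref{sec:2} we introduce the one-dimensional quantities, state two results on them, and deduce Theorem \ref{thm:1}. The first result is proved in Section \ref{sec:3}, the second in Sections \ref{sec:4} and \ref{sec:5}. Appendix \ref{app:a} contains the proof of a rigidity lemma.

\section{Reduction to a one-dimensional problem}
\label{sec:2}

After rescaling time we may suppose that $0\le\omega\le1$. We may also suppose that $\omega_0$ is smooth and not zero. Indeed, our constants depend only on $D$, and the solutions with mollified data converge weakly to the given one. From now on $C$ stands for a positive constant depending at most on $D$, not necessarily the same at each occurrence. We write $|x|$ for the distance from the origin in $S$, and $\av f=\frac1{2\pi}\int_{\bb T}\rmd x_2\,f$.

The Green function splits as
\begin{equation}
\label{split}
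G(x)=\frac{|x_1|-\log2}{4\pi}-g(x)\,,\qquad g(x)=\frac1{2\pi}\sum_{n\ge1}\frac{\rme^{-n|x_1|}\cos nx_2}{n}\,.
\end{equation}
Convolution with $g$ annihilates functions of $x_1$, and inverts $-\Delta$ on functions with $\av f=0$. Setting $k=-\nabla^\perp g$ and summing the series we find, for $x_1\ne0$,
\begin{equation}
\label{ker}
|g(x)|\le C\rme^{-|x_1|/2}\Big(1+\log_+\frac1{|x|}\Big),\quad |k(x)|\le \frac{C\rme^{-|x_1|/2}}{|x|}\,,\quad |\nabla^2g(x)|\le \frac{C\rme^{-|x_1|/2}}{x_1^2}\,.
\end{equation}
Define
\[
\Gamma=\int\!\rmd x_1\,\av\omega\,,\qquad U(z,t)=\int\!\rmd x_1\,(x_1-z)_+\av\omega(x_1,t)\,.
\]
Thus $U_{zz}=\av\omega\ge0$, and $-U_z$ is the vorticity mass to the right of $z$, divided by $2\pi$.

We recall the first moment bound of \cite{ChD19}. Since $g\in L^1(S)$, Eqs.~\eqref{cons} and \eqref{split} give $\int\!\rmd x\!\int\!\rmd y\,|x_1-y_1|\,\omega(x,t)\,\omega(y,t)\le C\Gamma$. The axial center of vorticity is constant, so Jensen's inequality yields $\int\!\rmd x\,|x_1|\,\omega\le C$. Hence there is $C_0=C_0(D)\ge1$ such that
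\begin{equation}
\label{first}
0\le U(z,t)\le C_0\,,\qquad |U_z(z,t)|\le\frac{C_0}z\qquad\forall\,z>0\quad\forall\,t\ge0\,.
\end{equation}

By Eq.~\eqref{split}, the velocity is the sum of a shear along $e_2=(0,1)$ and a short range field,
\begin{equation}
\label{dec}
u=\Big(\frac\Gamma2+U_z(x_1,t)\Big)e_2+w\,,\qquad w=k*\omega\,,\qquad \av w=0\,.
\end{equation}
For $c\in\bb R$, the field $v^c=(U_z-c)e_2+w$ is the velocity seen from a frame moving along $e_2$. We introduce the energy to the right of $z$ and its Galilean transforms,
\[
E(z,t)=\frac12\int_z^\infty\!\rmd x_1\,\av{|v^0|^2}\,,\qquad U^c=U-cz\,,\qquad E^c=E+cU-\frac{c^2z}2\,.
\]
Then
\begin{equation}
\label{Ez}
E^c_z=-\frac12(U_z-c)^2-\gamma\,,\qquad \gamma:=\frac12\av{|w|^2}\,.
\end{equation}
We average the local balances of momentum and energy over $x_2$ and integrate them from $z$ to $+\infty$, where $v^0$ decays exponentially. This gives
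\begin{equation}
\label{flux}
U_t=-\av{w_1w_2}\,,\qquad E^c_t=\Big\langle w_1\Big(\frac12|v^c|^2+p\Big)\Big\rangle\,,\qquad p=\sum_{i,j}\partial_i\partial_jg*(v^c_iv^c_j)\,.
\end{equation}
Here $p$ is the pressure minus its average over $x_2$. It does not depend on $c$, and the average does not contribute because $\av{w_1}=0$.

Theorem \ref{thm:1} is a consequence of the next two statements.

\begin{proposition}
\label{prop:front}
There is an absolute constant $c_0>0$ for which the following holds. Let $a\in\bb R$, $L\ge1$ and $\delta,T>0$. Assume that $U(a,0)=0$, that $U(a,t)\le\delta$ for $t\in[0,T]$, and that
\[
T\big(\delta L^{-4}+\Gamma\rme^{-L/4}\big)\le c_0\,.
\]
Then $\omega(x,t)=0$ for $x_1\ge a+3L$ and $t\in[0,T]$.
\end{proposition}

\begin{theorem}
\label{thm:2}
There are an absolute constant $\kappa>0$ and $R_0=R_0(D)\ge D$ such that
\[
U(2R,t)\le C_0R^{-\kappa}\qquad\forall\,R\ge R_0\quad\forall\,t\in[0,R^{4+\kappa}]\,.
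\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:1}}
Let $\beta=1/(4+\kappa)$ and, given $t$, let $R=\max\{R_0,t^\beta\}$. By Theorem \ref{thm:2} we can apply Proposition \ref{prop:front} with
\[
a=2R\,,\qquad \delta=C_0R^{-\kappa}\,,\qquad T=R^{4+\kappa}\,,\qquad L=CR\,,
\]
provided $C$ is large enough. Hence $x_1\le CR$ on the support of $\omega(\cdot,t)$. The bound from the left follows by applying this to $\omega(-x,t)$, which also solves Eq.~\eqref{euler}.
\qed

\smallskip
Using Eq.~\eqref{first} in place of Theorem \ref{thm:2}, with $a=D+1$, $\delta=C_0$ and $L=C(1+T)^{1/4}$, one obtains the exponent $1/4$.

\section{The reduced problem: analysis of the front}
\label{sec:3}

For a given time and a given $b\in\bb R$ we write, here and in the next section,
\begin{equation}
\label{mu}
\mu(r)=\int_{b-r}^{b+r}\!\rmd x_1\,\av\omega=U_z(b+r,t)-U_z(b-r,t)\,.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:front}]
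The constants in this proof are absolute. Let
\[
V(z,t)=A\,(s(t)-z)_+^3\,,\qquad A=\frac\delta{L^3}\,,\qquad s(t)=a+2L+\frac{Lt}T\,.
\]
It suffices to show that $U\le V$ on $[a,\infty)\times[0,T]$. If this fails, then for some $\eps>0$ the function $U-V-\eps t$ has a positive maximum on this set, at a point $(b,t)$. Since $U\le\delta\le V$ on $[a,a+L]\times[0,T]$, and $U(z,0)=0$ for $z\ge a$, we have $b>a+L$ and $t>0$. At this point,
\begin{equation}
\label{touch}
U_z=V_z\,,\qquad U_t\ge V_t+\eps\,.
\end{equation}

The shear in Eq.~\eqref{dec} has no axial component and $k$ is odd, so that
\begin{equation}
\label{Ut}
U_t(b,t)=\frac1{2\pi}\int_{x_1>b}\!\rmd x\!\int_{y_1<b}\!\rmd y\,k_1(x-y)\,\omega(x,t)\,\omega(y,t)\,.
\end{equation}
If $b\ge s(t)$ then $U_z(b,t)=0$. In this case there is no vorticity to the right of $b$, and $U_t(b,t)=0$, against Eq.~\eqref{touch}. Therefore $d:=s(t)-b>0$, and $-U_z(b,t)=3Ad^2$.

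By maximality, for $r\le L/2$ the second difference of $U$ at $b$ with step $2r$ does not exceed that of $V$. The former is at least $r\mu(r)$, and $V_{zz}=6A(s(t)-z)_+$. Hence
\[
\mu(r)\le CAr(d+r)\qquad\forall\,r\le L/2\,.
\]
The part $\mu_+(r)$ of $\mu(r)$ lying to the right of $b$ is also bounded by $3Ad^2$, so that $\mu_+(r)\le CAd\min\{r,d\}$.

Let $r=2^{-j}L$ with $j\ge1$. By Eq.~\eqref{ker}, the pairs with $r/2<x_1-y_1\le r$ contribute to Eq.~\eqref{Ut} at most
\[
\frac{C\rme^{-r/4}}r\,\mu_+(r)\,\mu(r)\le CA^2d^2\,r\,\rme^{-r/4}\,.
\]
The pairs with $x_1-y_1>L/2$ contribute at most $CAd^2\,\Gamma\rme^{-L/4}$. Summing over $j$,
\[
U_t(b,t)\le CAd^2\big(A+\Gamma\rme^{-L/4}\big)\le Cc_0\,\frac{Ad^2L}T\,.
\]
Since $V_t(b,t)=3Ad^2L/T$, this contradicts Eq.~\eqref{touch} if $c_0$ is small.
\end{proof}

\section{The reduced problem: analysis of the energy flux}
\label{sec:4}

The proof of Theorem \ref{thm:2} is an induction on the length scale. The property to be propagated says that little momentum and little energy cross a region with little vorticity.

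\begin{definition}
\label{def:P}
A rectangle $[a-l,a+l]\times J$, with $J$ a compact time interval, is \emph{$(c,h)$-calm} if $|U_z-c|\le h$ on it. The pair $(U,E)$ has the \emph{property $P(l,h,T)$} if, for every $c$ and every $(c,h)$-calm rectangle $[a-l,a+l]\times J$ in its domain with $|J|\le T$,
\[
\osc_JU(a,\cdot)\le\frac{hl}{30}\,,\qquad \osc_JE^c(a,\cdot)\le\frac{h^2l}{30}\,.
\]
\end{definition}

The porous medium scaling corresponds to $T=l^3/h$. In this section we reach this time, up to a logarithm. Throughout the section $R$ is large, depending on $D$, and
\begin{equation}
\label{range}
\Lambda=\log R\,,\qquad \eta=R^{-1/2}\,,\qquad R^{9/10}\le l\le R\,,\qquad R^{-5/4}\le h\le1\,.
\end{equation}
A bar denotes the average $\bar f(z)=\frac1{2\eta}\int_{z-\eta}^{z+\eta}\rmd z'\,f(z')$.

We shall use that, if $0\le f\le1$ and $\int\!\rmd x\,f\le m$ with $m\ge R^{-4}$, then
\begin{equation}
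\label{elem}
\|k*f\|_\infty\le C\sqrt m\,,\qquad \|k*f\|_{L^2(S)}^2=\int\!\rmd x\,f\,(g*f)\le C\Lambda m^2\,.
\end{equation}
Both bounds follow from Eq.~\eqref{ker}, splitting the convolutions at the distances $\sqrt m$ and $R^{-3}$ respectively.

\begin{lemma}
\label{lem:flux}
Fix a time and $b\in\bb R$, and set $\Sigma_r=\{x\in S\colon|x_1-b|\le r\}$. Let $\rho\ge R^{-3}$ and $r_0\ge\eta$, and assume that $\mu(r)\le17\rho r$ for $r_0\le r\le l/2$. Then
\begin{equation}
\label{wL2}
\int_{\Sigma_r}\!\rmd x\,|w|^2\le C\Lambda^2\rho^2\,r(1+r)\qquad\forall\,r\in[r_0,l/4]\,.
\end{equation}
If moreover $r_0=\eta$, then at $z=b$, and with $c'=U_z(b,t)$,
\begin{equation}
\label{fluxb}
|\bar U_t|\le C\Lambda^2\rho^2\,,\qquad |\bar E^{c'}_t|\le C\Lambda^3\rho^2\Big(\sqrt{\rho\eta}+\frac\rho\eta\Big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $w=w'+w''$, where $w'$ is generated by the vorticity in $\Sigma_{2r}$. By Eq.~\eqref{elem},
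\[
\|w'\|_\infty\le C\sqrt{\rho r}\,,\qquad \|w'\|_{L^2(S)}^2\le C\Lambda\rho^2r^2\,.
\]
To bound $w''$ on $\Sigma_r$ we use Eq.~\eqref{ker}. For dyadic $s\le l/2$, the vorticity in $\Sigma_s\setminus(\Sigma_{s/2}\cup\Sigma_{2r})$ contributes at most $C\rho\,\rme^{-s/8}$. The vorticity outside $\Sigma_{l/2}$ contributes at most $C\rme^{-l/8}\le\rho$. Hence $|w''|\le C\Lambda\rho$ on $\Sigma_r$, and Eq.~\eqref{wL2} follows.

Let now $r_0=\eta$. The bound on $\bar U_t$ follows from Eqs.~\eqref{flux} and \eqref{wL2}. Put $v=v^{c'}$. On $\Sigma_r$ we have $|v|\le|w|+\mu(r)$. Therefore, for $\eta\le r\le l/4$,
\begin{equation}
\label{vL2}
\int_{\Sigma_r}\!\rmd x\,|v|^2\le C\Lambda^2\rho^2\,r(1+r)^2\,,\qquad \|v\|_{L^\infty(\Sigma_{2\eta})}\le C\big(\sqrt{\rho\eta}+\Lambda\rho\big)\,.
\end{equation}
Write $p=p'+p''$, where $p'$ is generated in Eq.~\eqref{flux} by the restriction of $v_iv_j$ to $\Sigma_{2\eta}$. By Plancherel's theorem,
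\[
\|p'\|_{L^2(S)}\le C\|v\|_{L^\infty(\Sigma_{2\eta})}\|v\|_{L^2(\Sigma_{2\eta})}\,.
\]
On $\Sigma_\eta$, by Eqs.~\eqref{ker} and \eqref{vL2} and the bound $|v|\le C$,
\[
|p''|\le C\sum_{s}\frac{\rme^{-s/8}}{s^2}\,\Lambda^2\rho^2s(1+s)^2+C\rme^{-l/32}\le\frac{C\Lambda^2\rho^2}\eta\,,
\]
where $s$ runs over the dyadic numbers in $[2\eta,l/4]$. Finally, $w_1=v_1$, and $\|w_1\|_{L^1(\Sigma_\eta)}\le C\Lambda\rho\eta$ by Eq.~\eqref{wL2}. Thus Eq.~\eqref{flux} gives
\[
|\bar E^{c'}_t|\le\frac C\eta\Big(\|v\|_{L^\infty(\Sigma_{2\eta})}\|v\|^2_{L^2(\Sigma_{2\eta})}+\Lambda\rho\eta\,\|p''\|_{L^\infty(\Sigma_\eta)}\Big)\,,
\]
and the second bound in Eq.~\eqref{fluxb} follows.
\end{proof}

The lemma applies only at sections near which the vorticity is dilute, and these change with time. We select them as the maximum points of a combination of $U$ and $E$.

\begin{proposition}
\label{prop:base}
For $R$ large and $l,h$ as in Eq.~\eqref{range}, the property $P(l,h,\Lambda^{-3}l^3/h)$ holds. Moreover, on every $(c,h)$-calm rectangle $[a-l,a+l]\times J$,
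\begin{equation}
\label{eddy}
\int_{a-3l/4}^{a+3l/4}\!\rmd z\,\gamma(z,t)\le C\Lambda h^2\qquad\forall\,t\in J\,.
\end{equation}
\end{proposition}

\begin{proof}
The vorticity in $\{|x_1-a|\le l\}$ has mass at most $4\pi h$. The remaining vorticity contributes at most $C\rme^{-l/8}$ to $w$ in $\{|x_1-a|\le3l/4\}$. So Eq.~\eqref{eddy} follows from Eq.~\eqref{elem}.

Averaging Eq.~\eqref{Ez} we get $\bar E^c_z=-\frac12(\bar U_z-c)^2-\hat\gamma$. Here $\hat\gamma(z)\ge0$ is $\bar\gamma(z)$ plus half the variance of $U_z$ on $[z-\eta,z+\eta]$. If $I$ is an interval and $I'$ is its $\eta$-neighborhood, then
\begin{equation}
\label{hat}
\int_I\!\rmd z\,\hat\gamma\le\int_{I'}\!\rmd z\,\gamma+\eta\Big(\int_{I'}\!\rmd z\,\av\omega\Big)^2.
\end{equation}
Let $\theta\in\{0,1/(2h)\}$ and $\rho=1000\,h/l$, and define
\[
W=\bar U^c+\theta\bar E^c\,,\qquad q(t)=\max_{|z-a|\le l/2}\Big[W(z,t)-\frac\rho2(z-a)^2\Big]\,.
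\]
We have $W_z=\Upsilon(\bar U_z-c)-\theta\hat\gamma$, where
\begin{equation}
\label{Ups}
\Upsilon(s)=s-\frac\theta2s^2\,,\qquad \frac12\le\Upsilon'(s)\le\frac32\quad\forall\,s\in[-h,h]\,.
\end{equation}
By Eqs.~\eqref{eddy} and \eqref{hat}, $|W(z,t)-W(a,t)|\le2h|z-a|+C\Lambda h$ for $|z-a|\le l/2$. It follows that
\begin{equation}
\label{qW}
0\le q(t)-W(a,t)\le\frac{2h^2}\rho+C\Lambda h\,,
\end{equation}
and that every maximum point $b$ satisfies $|b-a|\le l/4$.

We claim that, at such a point, $\mu(r)\le17\rho r$ for all $r\in[\eta,l/2]$. Note that $\mu(l/2)\le2h$. If the claim fails, there is therefore a largest $r_0\in[\eta,l/2]$ with $\mu(r_0)=17\rho r_0$, and $r_0\le l/1000$. For $2r_0\le y\le4r_0$ we have $\bar U_z(b+y)-\bar U_z(b-y)\ge\mu(r_0)$. Hence, by maximality and Eq.~\eqref{Ups},
\[
16\rho r_0^2\ge W(b+4r_0)+W(b-4r_0)-2W(b)\ge r_0\,\mu(r_0)-\frac1{2h}\int_{b-4r_0}^{b+4r_0}\!\rmd z\,\hat\gamma\,.
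\]
By the choice of $r_0$, Eq.~\eqref{wL2} is available. Together with Eq.~\eqref{hat}, it bounds the last integral by $C\Lambda^2\rho^2r_0(1+r_0)$. We obtain
\[
1\le C\Lambda^2\,\frac\rho h\Big(1+\frac1{r_0}\Big)\le\frac{C\Lambda^2}{l\eta}\,,
\]
which is false for large $R$. The claim is proved.

Thus Eq.~\eqref{fluxb} holds at $b$. By Eq.~\eqref{range},
\[
\frac{\sqrt{\rho\eta}}h\le C\sqrt{\frac\eta{hl}}\le CR^{-3/40}\,,\qquad \frac\rho{\eta h}\le\frac C{l\eta}\le CR^{-2/5}\,,
\]
so that $|\bar E_t^{c'}|\le h\rho^2$. Since $E^c_t=E^{c'}_t+(c-c')U_t$ and $|c-c'|\le h$, we conclude that $|W_t(b,t)|\le C\Lambda^2\rho^2$. The function $q$ is Lipschitz, and $\dot q(t)=W_t(b,t)$ for almost every $t$. Hence $|\dot q|\le C\Lambda^2\rho^2$.

At $z=a$, the functions $W$ and $U^c+\theta E^c$ differ by at most $C\Lambda h$. For $|J|\le\Lambda^{-3}l^3/h$, Eq.~\eqref{qW} then gives
\[
\osc_J\,(U^c+\theta E^c)(a,\cdot)\le hl\Big(\frac1{500}+\frac{C\Lambda}l+\frac C\Lambda\Big)\le\frac{hl}{400}\,.
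\]
The choice $\theta=0$ gives the required bound on $U$. Subtracting the two choices of $\theta$ gives the one on $E^c$.
\end{proof}

\section{The reduced problem: iteration over the scales}
\label{sec:5}

The three lemmas of this section do not involve the Euler equations. They concern continuous pairs $(U,E)$ on a product of intervals, such that $U$ is convex in $z$ and
\begin{equation}
\label{pair}
E_z=-\frac12U_z^2-\gamma\qquad\text{for some integrable }\gamma\ge0\,.
\end{equation}
Derivatives in $z$ are understood almost everywhere, and Definition \ref{def:P} is unchanged. The Galilean transformations $(U,E)\mapsto(U^c,E^c)$ preserve Eq.~\eqref{pair} and the property $P$, because $(E^c)^{c'}=E^{c+c'}$.

The first lemma carries the property $P$ from a small scale $\lambda$ to all larger scales, with no gain in time.

\begin{lemma}
\label{lem:comp}
Let $[a-l,a+l]\times J$ be $(c,h)$-calm, and let $\rho\ge70\,h/l$. Let $\lambda\le l/8$ be such that $h':=14\rho\lambda\le h$. Assume that $P(\lambda,h',\lambda^3/h')$ holds, and that $\int_{a-l}^{a+l}\rmd z\,\gamma\le h\rho\lambda^2$ for $t\in J$. Then
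\begin{equation}
\label{comp}
\osc_JU(a,\cdot)+\frac1h\osc_JE^c(a,\cdot)\le70\Big(\frac{h^2}\rho+\rho^2|J|\Big)+10\rho\lambda^2\,.
\end{equation}
\end{lemma}

\begin{proof}
We may take $a=c=0$. For $\theta\in\{0,1/(2h)\}$ let
\[
W=U+\theta E\,,\qquad W^0=W+\theta\int_0^z\!\rmd z'\,\gamma\,,\qquad q(t)=\max_{|z|\le l}\Big[W(z,t)-\frac\rho2z^2\Big]\,.
\]
With $\Upsilon$ as in Eq.~\eqref{Ups}, we have $W^0_z=\Upsilon(U_z)$. So $W^0$ is convex in $z$, and $|W^0_z|\le2h$. The increments in $z$ of $W$ and $W^0$ differ by at most $\rho\lambda^2/2$. Therefore
\begin{equation}
\label{qW2}
0\le q(t)-W(0,t)\le\frac{2h^2}\rho+\frac{\rho\lambda^2}2\,,
\end{equation}
and every maximum point $b$ satisfies $|b|\le4h/\rho+\lambda\le l-2\lambda$.

We claim that $q(t)-q(s)\le\rho\lambda^2$ whenever $|t-s|\le\lambda^3/h'$. Suppose not. Let $t_1$ be the time between $s$ and $t$, closest to $s$, at which $q=q(s)+\rho\lambda^2$. Let $b$ be a maximum point at time $t_1$. Then $W(b,s)\le W(b,t_1)-\rho\lambda^2$. Let $s_1$ be the time between $s$ and $t_1$, closest to $t_1$, such that
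\begin{equation}
\label{s1}
W(b,s_1)=W(b,t_1)-\rho\lambda^2\,,
\end{equation}
and let $J'$ be the interval with endpoints $s_1$ and $t_1$.

For $\tau\in J'$ we have $q(\tau)\le q(t_1)$ and $W(b,\tau)\ge W(b,t_1)-\rho\lambda^2$. Hence the convex function $f(y)=W^0(b+y,\tau)-W^0(b,\tau)-\rho by$ satisfies
\[
f(0)=0\,,\qquad f(y)\le\frac\rho2y^2+2\rho\lambda^2\quad\forall\,|y|\le2\lambda\,.
\]
In particular $f(\pm2\lambda)\le4\rho\lambda^2$ and $f(\pm\lambda)\ge-f(\mp\lambda)\ge-\frac52\rho\lambda^2$, so that $|f'|\le7\rho\lambda$ on $[-\lambda,\lambda]$. This means that $|\Upsilon(U_z)-\rho b|\le7\rho\lambda$ on $[b-\lambda,b+\lambda]\times J'$. By Eq.~\eqref{Ups}, this rectangle is $(c',h')$-calm for some $c'\in[-h,h]$.

We now use the property $P(\lambda,h',\lambda^3/h')$. Up to a function of $z$ alone, $W$ equals $(1-\theta c')U+\theta E^{c'}$. Thus
\[
\osc_{J'}W(b,\cdot)\le\frac32\,\frac{h'\lambda}{30}+\frac1{2h}\,\frac{h'^2\lambda}{30}\le\frac{28}{30}\,\rho\lambda^2\,.
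\]
This contradicts Eq.~\eqref{s1} and proves the claim.

Dividing $J$ into intervals of length at most $\lambda^3/h'$, we get $\osc_Jq\le\rho\lambda^2+14\rho^2|J|$. By Eq.~\eqref{qW2},
\[
\osc_JW(0,\cdot)\le\frac{2h^2}\rho+14\rho^2|J|+2\rho\lambda^2\,.
\]
Using both values of $\theta$, the left-hand side of Eq.~\eqref{comp} is at most five times this bound.
\end{proof}

We call a pair \emph{admissible} if it satisfies Eq.~\eqref{pair} with $\gamma=0$ and if, for every $(c,h)$-calm rectangle $[a-l,a+l]\times J$ in its domain,
\begin{equation}
\label{adm}
\osc_JU(a,\cdot)+\frac1h\osc_JE^c(a,\cdot)\le70\Big(\frac{h^2}\rho+\rho^2|J|\Big)\qquad\forall\,\rho\ge\frac{70\,h}l\,.
\end{equation}
This is the limit of Eq.~\eqref{comp} as $\lambda\to0$. The following rigidity property, proved in Appendix \ref{app:a}, is the source of the gain.

\begin{lemma}
\label{lem:rigid}
Every admissible pair is independent of time.
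\end{lemma}

Two facts on convex functions will be used when passing to the limit. Let $U_n\to U$ locally uniformly. First, $\partial_zU_n\to U_z$ almost everywhere and boundedly on interior intervals, so Eq.~\eqref{pair} passes to the limit. Second, if $[a-l,a+l]\times J$ is $(c,h)$-calm for $U$, and $l_1<l$, $h_1>h$, then $[a-l_1,a+l_1]\times J$ is $(c,h_1)$-calm for $U_n$ when $n$ is large. Letting $l_1\to l$ and $h_1\to h$ afterwards, we see in particular that limits of admissible pairs are admissible.

\begin{lemma}
\label{lem:gain}
There is an absolute integer $N\ge2$ with the following property. Let $(U,E)$ be a pair on $[-1,1]\times[0,T]$, with $T\le2$, such that
\[
|U_z|\le1\,,\qquad \int_{-3/4}^{3/4}\!\rmd z\,\gamma\le N^{-3}\,.
\]
Assume that $P(N^{-1},h',N^{-3}/h')$ holds for every $h'\in[N^{-2},1]$. Then the oscillations of $U(0,\cdot)$ and $E(0,\cdot)$ on $[0,T]$ are at most $1/30$.
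\end{lemma}

\begin{proof}
Otherwise there is a counterexample $(U_N,E_N)$ for every $N$. Slowing down time preserves the hypotheses, so we may take $T=2$. We subtract constants so that both functions vanish at $(0,0)$.

Fix $l$, $h$ and $\rho\ge70\,h/l$. For $N$ large, Lemma \ref{lem:comp} applies with $\lambda=1/N$ to every $(c,h)$-calm rectangle of half-width $l$ contained in $[-\frac34,\frac34]\times[0,2]$. The last term in Eq.~\eqref{comp} tends to zero as $N\to\infty$.

Choosing $c=0$, $h=1$, $l=1/4$ and $\rho$ large, we see that the pairs have a common modulus of continuity in $t$ on $[-\frac12,\frac12]\times[0,2]$, up to errors that vanish as $N\to\infty$. They are also $1$-Lipschitz in $z$, up to the error $N^{-3}$. Hence a subsequence converges uniformly on this set. By Lemma \ref{lem:comp} and the two facts above, the limit is admissible. By Lemma \ref{lem:rigid} it does not depend on time. The oscillations of $U_N(0,\cdot)$ and $E_N(0,\cdot)$ therefore tend to zero along the subsequence, a contradiction.
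\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We return to the pair $(U,E)$ of Section \ref{sec:2}. Let $R$ be large and set
\[
l_n=N^nR^{9/10}\,,\qquad \Theta_n=2^n\Lambda^{-3}\,.
\]
We show by induction that, as long as $l_n\le R$,
\begin{equation}
\label{ind}
P\big(l_n,h,\Theta_nl_n^3/h\big)\quad\text{holds for all } h\in[N^{2n}R^{-5/4},1]\,.
\end{equation}
The case $n=0$ is Proposition \ref{prop:base}.

Assume Eq.~\eqref{ind} for some $n$, and let $l=l_{n+1}\le R$ and $h\in[N^{2n+2}R^{-5/4},1]$. Take a $(c,h)$-calm rectangle $[a-l,a+l]\times J$, where $J$ starts at $t_0$ and $|J|\le2\Theta_nl^3/h$. Consider the rescaled pair
\[
\Big(\frac{U^c}{hl},\frac{E^c}{h^2l}\Big)\Big(a+lz,\ t_0+\frac{\Theta_nl^3}h\,t\Big)\,.
\]
It is defined on $[-1,1]\times[0,T]$ with $T\le2$, it satisfies Eq.~\eqref{pair}, and its first component is $1$-Lipschitz in $z$. By Eq.~\eqref{eddy}, the integral of the rescaled $\gamma$ over $[-\frac34,\frac34]$ is at most $C\Lambda/l$. This is below $N^{-3}$ for $R$ large, uniformly in $n$. For $h'\in[N^{-2},1]$, Eq.~\eqref{ind} with $hh'$ in place of $h$ becomes the property $P(N^{-1},h',N^{-3}/h')$ for the rescaled pair. Thus Lemma \ref{lem:gain} applies, and gives Eq.~\eqref{ind} for $n+1$.

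Now let $\kappa=1/(100\log_2N)$, and let $n$ be the largest integer with $N^n\le R^{1/10-\kappa}$. Then
\[
\frac{R^{1-\kappa}}N\le l_n\le R^{1-\kappa}\,,\qquad 2^n\ge\frac12R^{9\kappa}\,,\qquad N^{2n}R^{-5/4}\le R^{-21/20}\,.
\]
So we may take $h=C_0/R$ in Eq.~\eqref{ind}. The corresponding time satisfies
\[
\frac{\Theta_nl_n^3}h\ge\frac{R^{4+6\kappa}}{2N^3C_0\Lambda^3}\ge R^{4+\kappa}
\]
for $R$ large. By Eq.~\eqref{first}, the rectangle $[2R-l_n,2R+l_n]\times[0,R^{4+\kappa}]$ is $(0,h)$-calm. Since $U(2R,0)=0$, we conclude that $U(2R,t)\le hl_n\le C_0R^{-\kappa}$ for all $t\le R^{4+\kappa}$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:rigid}}
\label{app:a}

Admissibility is preserved by translations, addition of constants, Galilean transformations and time reversal. It is also preserved by the scalings
\begin{equation}
\label{scal}
(U,E)\mapsto\Big(\frac U{hl},\frac E{h^2l}\Big)\Big(lz,\frac{l^3}h\,t\Big)\,,\qquad h,l>0\,.
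\end{equation}
We say that an admissible pair has a \emph{contact} with parameters $\rho,\alpha>0$ if, for some $a$, $t_0$ and $c$,
\begin{equation}
\label{contact}
U(z,t)\le U(a,t_0)+c(z-a)+\frac\rho2(z-a)^2+\alpha(t-t_0)
\end{equation}
on some rectangle $[a-l,a+l]\times[t_0-l^2,t_0]$ in its domain. The ratio $\alpha/\rho^2$ is invariant under Eq.~\eqref{scal}. We first show that contacts do not exist. Arguing by contradiction, let $\sigma\in(0,\infty]$ be the supremum of $\alpha/\rho^2$ over all contacts of all admissible pairs.

\smallskip\noindent
\textit{Step 1: an extremal pair.} By the symmetries, any contact can be put in the form
\begin{equation}
\label{norm}
U(0,0)=E(0,0)=0\,,\qquad U\le\frac{z^2}2+\alpha t\quad\text{on }[-X,X]\times[-X^2,0]\,,
\end{equation}
with $X$ as large as we wish.

Let $0<r\le X/2$, and suppose that $U(0,\cdot)$ takes the value $-r^2$. Let $s<0$ be the last time at which it does. For $t\in[s,0]$ we have $U(0,t)\ge-r^2$ and $U(z,t)\le z^2/2$. By convexity, $|U_z|\le5r$ on $[-r,r]\times[s,0]$. Then Eq.~\eqref{adm}, with $h=5r$, $l=r$ and $\rho=3500$, gives $r^2\le r^2/2+70\rho^2|s|$. Thus $r^2\le C_1|s|$, with an absolute constant $C_1\ge1$. It follows that
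\begin{equation}
\label{low}
U(0,t)\ge-C_1|t|\qquad\text{for } -\frac{X^2}{4C_1}<t\le0\,.
\end{equation}
In particular $\alpha\le C_1$, and $\sigma$ is finite.

Take a sequence of pairs as in Eq.~\eqref{norm}, with $\alpha\to\sigma$ and $X\to\infty$. By Eqs.~\eqref{norm}, \eqref{low} and convexity, the functions $U$ are locally bounded, and hence locally Lipschitz in $z$, uniformly along the sequence. By Eqs.~\eqref{pair} and \eqref{adm}, the pairs are locally equicontinuous. A subsequence converges to an admissible pair on $\bb R\times(-\infty,0]$ such that
\[
U(0,0)=0\,,\qquad U\le V:=\frac{z^2}2+\sigma t\,.
\]

\smallskip\noindent
\textit{Step 2: $U=V$.} This is a strong maximum principle, in the spirit of \cite{Nir53}. Suppose that $U<V$ somewhere at a time $t_1<0$. Let $\phi_0$ solve $\partial_t\phi_0=2\sigma\partial_z^2\phi_0$ for $t\ge t_1$. As initial datum we take a smooth non-negative function, not identically zero, with compact support in the set where $U(\cdot,t_1)<V(\cdot,t_1)$. Put $\phi=\phi_0-\delta(1+t-t_1)$, with $\delta>0$ so small that $\phi(0,0)>0$. Choose $Y$ so large that $\phi<0$ on $\{|z|=Y\}\times[t_1,0]$.

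Let $\varphi=V-\eps\phi$. For small $\eps>0$, we have $U\le\varphi$ on the bottom and on the sides of $[-Y,Y]\times[t_1,0]$. On this rectangle we also have $\varphi_{zz}>0$ and
\[
\varphi_t-\sigma\varphi_{zz}^2=\eps\delta-\eps^2\sigma\phi_{zz}^2>0\,.
\]
Since $U(0,0)>\varphi(0,0)$, the maximum of $U-\varphi$ is attained at a point $(a,t_0)$ with $|a|<Y$ and $t_0>t_1$. By Taylor's formula, Eq.~\eqref{contact} holds near this point for any $\rho>\varphi_{zz}(a,t_0)$ and $\alpha<\varphi_t(a,t_0)$. We obtain a contact with $\alpha/\rho^2>\sigma$, which is impossible. Hence $U=V$.

\smallskip\noindent
\textit{Step 3: the energy balance.} Now $U_z=z$, so every rectangle $[a-l,a+l]\times J$ is $(a,l)$-calm. Eq.~\eqref{adm} with $\rho=70$ gives
\[
\osc_J\,(E+aU)(a,\cdot)\le Cl\,(l^2+|J|)\,.
\]
Letting $l\to0$ we find
\[
E(a,t)-E(a,s)=-a\sigma(t-s)\qquad\forall\,a\in\bb R\quad\forall\,s,t\le0\,.
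\]
On the other hand, $E_z=-z^2/2$ does not depend on time, so the left-hand side does not depend on $a$. This forces $\sigma=0$, a contradiction. Therefore no admissible pair has a contact.

\smallskip\noindent
\textit{Step 4: conclusion.} Let $(U,E)$ be admissible, and suppose that $U(a,t_2)>U(a,t_1)$ for an interior point $a$ and some $t_1<t_2$. Consider the function
\[
U(z,t)-\frac\rho2(z-a)^2-\alpha t\qquad\text{on }[a-l,a+l]\times[t_1,t_2]\,,
\]
with $l$ fixed and small. For $\alpha>0$ small and $\rho$ large, its maximum is attained neither on the sides nor at $t=t_1$. This produces a contact, which is impossible. Hence $U$ is non-increasing in time, and by time reversal it is constant in time.

By Eq.~\eqref{pair}, $E_z$ is then constant in time as well. Choose an interior point $a$ at which the convex function $U$ is twice differentiable, and let $c=U_z(a)$. There is $A>0$ such that $[a-l,a+l]\times J$ is $(c,Al)$-calm for all small $l$. We apply Eq.~\eqref{adm} with $\rho=70A$ and let $l\to0$. This shows that $E^c(a,\cdot)$ is constant. So $E$ does not depend on time either.
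\qed

\end{document}
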